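\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\V}{\mathbf{V}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}

\title[Graded irreducible representations: a short proof]{Graded irreducible representations of Leavitt path algebras: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16S88, 16W50, 16D60}
\keywords{Leavitt path algebra, graded simple module, Chen module, graded primitive ideal}

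\begin{document}

\begin{abstract}
We give a short proof of a theorem of Va\v s: over the Leavitt path algebra of an arbitrary graph, every graded simple module has the same annihilator as a graded Chen module of exactly one of four types. We obtain a path by applying ghost edges to one homogeneous element of the module, and we read the annihilator off this path. The proof uses only the defining relations and the grading of the algebra. The description of graded primitive ideals by admissible pairs, on which the original proof rests, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The simple modules over a Leavitt path algebra $L_K(E)$ which are known as Chen modules were constructed in \cite{Chen}, \cite{Ara_Ranga}, and \cite{Ranga_simple}, and their gradings were studied in \cite{Roozbeh_Ranga}. In \cite{Vas}, Va\v s attached a graded simple module $\N_c$ to each exclusive cycle $c.$ She proved that these modules, together with the Chen modules which are graded, account for the annihilators of all graded simple modules, and that the annihilators fall into four disjoint types (\cite[Theorem 4.8]{Vas}).

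The proof in \cite{Vas} begins by characterizing graded primitive Leavitt path algebras (see also \cite{Ranga_graded}). The necessity of the conditions is obtained from the description of prime Leavitt path algebras, a graded unitization, a graded primitivity criterion, and the combinatorial analysis of countable separation in \cite{ABR}. The result is transferred to ideals by the structure theorem for graded ideals and by quotient graphs. Finally, the ideals found in this way are matched with separately computed annihilators of Chen modules.

Our proof needs none of these steps. Given a homogeneous element $m\neq 0$ of a graded simple module $M,$ we extend a path $q$ edge by edge for as long as $q^*m\neq 0.$ If this stops, $M$ is the Chen module of the last vertex. If it does not, $\ann(M)$ is the largest graded ideal containing no vertex which connects to the resulting infinite path (Lemma \ref{lemma_key}). This is all of section \ref{section_annihilators}. In section \ref{section_classification}, we sort the paths into four types and obtain the classification (Theorem \ref{theorem_main}). Corollary \ref{corollary_primitive} then recovers the characterization of graded primitive ideals in \cite[Theorem 3.9]{Vas}. The structure theorem for graded ideals is used only for this corollary.

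The closest earlier argument known to us is due to Steinberg. He showed that a primitive ideal of an ample groupoid algebra is the annihilator of a module induced from a single isotropy group (\cite[Theorems 7 and 8]{Steinberg_ideals}), and he explained countable separation in terms of dense orbits (\cite{Steinberg_primitive}, \cite{Steinberg_prime}). The idea of picking one point in the support of a simple module $M,$ and using that $JM=M$ for each ideal $J$ which acts nontrivially, is his. His results are not graded, and they reach Leavitt path algebras through the graph groupoid and the equivalence between modules and sheaves. In Lemma \ref{lemma_key}, one computation in degree zero takes the place of this machinery. That computation is of the kind familiar from proofs that a nonzero graded ideal contains a vertex (see \cite[Lemma 4.1]{Tomforde}). The alternative between an element killed by all ghost edges and an infinite path appears in \cite{Anh} as a way of arriving at the Chen modules (see also \cite{Anh_Nam}). The sorting of paths in Lemma \ref{lemma_paths} follows \cite{Vas}.

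In section \ref{section_discussion}, we compare our formulation of the theorem with the one in \cite{Vas}.

\section{Prerequisites}\label{section_prerequisites}

Throughout, $K$ is a field and $E$ is a directed graph with vertex set $E^0,$ edge set $E^1,$ and source and range maps $\so$ and $\ra.$ There is no restriction on the size of $E.$

\subsection{Paths and cycles}
A vertex is {\em singular} if it is a sink or an infinite emitter, and {\em regular} otherwise. Paths and prefixes are finite unless called infinite, and vertices are paths of length zero. We write $|p|$ for the length of $p$ and $\alpha^0$ for the set of vertices of a finite or infinite path $\alpha.$ The relation $u\geq v$ means that there is a path from $u$ to $v.$ The {\em root} of $U\subseteq E^0$ is $R(U)=\{w\in E^0\mid w\geq u$ for some $u\in U\},$ and $R(v)=R(\{v\}).$ We let
\[\delta(v)=|\{e\in E^1\mid \so(e)=v,\ \ra(e)\in R(v)\}|,\]
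so that $\delta(v)>0$ exactly when $v$ lies on a cycle.

For a closed path $c$ of positive length, let $c^\infty=ccc\ldots.$ An infinite path is {\em rational} if it has the form $pc^\infty,$ and {\em irrational} otherwise. It is {\em strictly decreasing} if it passes successively through vertices $v_1,v_2,\ldots$ with $v_{i+1}\ngeq v_i$ for all $i.$ Such a path has infinitely many vertices, so it is irrational.

An {\em exit} of a cycle $c$ is an edge which is not in $c$ and has its source in $c^0.$ A cycle is {\em exclusive} if it shares no vertex with a cycle other than its own rotations. A cycle $c$ with $c^0\subseteq U$ is {\em extreme in $U$} if it has an exit with range in $U$ and every path in $U$ starting on $c$ can be continued within $U$ back to $c.$

\begin{lemma}\label{lemma_cycles}
Let $c$ be a cycle and $U=R(c^0).$ If $c$ is exclusive, then no exit of $c$ has its range in $U,$ so a finite or infinite path in $U$ which starts on $c$ runs along $c.$ If $c$ is not exclusive, then it is extreme in $U.$
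\end{lemma}
\begin{proof}
An exit $e$ with $\ra(e)\in U,$ followed by a shortest path from $\ra(e)$ to $\so(e),$ is a second cycle meeting $c.$ Conversely, a second cycle meeting $c$ lies in $U$ and contains an exit of $c.$ Every vertex of $U$ connects to $c$ within $U,$ so $c$ is then extreme in $U.$
\end{proof}

\subsection{Leavitt path algebras and graded simple modules}
The Leavitt path algebra $L=L_K(E)$ is the $K$-algebra generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1,$ subject to $\so(e)e=e=e\ra(e),$ $\ra(e)e^*=e^*=e^*\so(e),$ and
\begin{enumerate}
\item[(CK1)] $e^*e=\ra(e),$ and $e^*f=0$ for distinct edges $e$ and $f,$
\item[(CK2)] $v=\sum_{\so(e)=v}ee^*$ if $v$ is regular.
\end{enumerate}
We put $v^*=v$ and $(e_1\ldots e_n)^*=e_n^*\ldots e_1^*.$ The algebra $L$ is $\Zset$-graded, and its $n$-component is spanned by the elements $pq^*$ with $\ra(p)=\ra(q)$ and $|p|-|q|=n.$ For paths $p,q$ with $|q|\geq |p|,$ (CK1) gives
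\begin{equation}\label{eq_cancel}
q^*p=t^*\ \text{ if }q=pt,\qquad q^*p=0\ \text{ if $p$ is not a prefix of $q.$}
\end{equation}

Modules are left modules. The annihilator $\ann(M)$ of a graded module $M$ is a graded two-sided ideal. A graded module $M$ is {\em graded simple} if $LM\neq 0$ and its only graded submodules are $0$ and $M.$ In this case $LM=M,$ so each element of $M$ is fixed by a finite sum of vertices, and $M=Lm$ for every nonzero homogeneous $m\in M.$

\subsection{Graded Chen modules}\label{subsection_modules}
We describe all graded Chen modules at once. The construction is that of \cite[Section 7]{Steinberg_groupoid}, graded as in \cite{Loc_Van} and written without groupoids.

Let $\partial E$ consist of the infinite paths and the paths ending at singular vertices. Take the vector space with basis $\partial E\times\Zset,$ where $(\beta,n)$ has degree $n,$ and set
\[\so(\beta)\cdot(\beta,n)=(\beta,n),\qquad e\cdot(\beta,n)=(e\beta,n+1),\qquad e^*\cdot(e\beta,n)=(\beta,n-1)\]
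whenever $\ra(e)=\so(\beta).$ All other products of a generator and a basis element are zero. These operators satisfy the relations of $L$; for (CK2), note that an element of $\partial E$ with a regular source has a first edge. So, we have a graded $L$-module.

If $\alpha$ is an infinite path or a singular vertex, let $\W_\alpha$ be the submodule generated by $(\alpha,0).$ Its basis is the set of pairs
\begin{equation}\label{eq_basis}
pq^*\cdot(\alpha,0)=(p\beta,|p|-|q|)\quad\text{ where }\alpha=q\beta\text{ and }\ra(p)=\ra(q).
\end{equation}
In particular,
\begin{equation}\label{eq_support}
\{w\in E^0\mid w\W_\alpha\neq 0\}=R(\alpha^0).
\end{equation}

The {\em graded Chen modules} of \cite{Vas} are the following three instances of $\W_\alpha.$
\begin{enumerate}[\upshape(i)]
\item For a singular vertex $v,$ dropping the second coordinate identifies $\W_v$ with the module $\N_v$ spanned by the paths ending at $v.$

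\item For an irrational path $\alpha,$ dropping the second coordinate identifies $\W_\alpha$ with the module $\V_{[\alpha]}$ spanned by the infinite paths which share a tail with $\alpha.$ Indeed, the first coordinate in (\ref{eq_basis}) determines the second, since deleting prefixes of different lengths from $\alpha$ leaves different tails.

\item For an exclusive cycle $c,$ the module $\W_{c^\infty}$ is $\N_c.$ The basis of $\N_c$ in \cite{Vas} consists of the words $pq^*$ with $\so(q)=\so(c)$ and $\ra(p)=\ra(q)\in c^0$ such that $p$ and $q$ do not end in the same edge. Vertices and edges act by left concatenation followed by cancelling common last edges, and $e^*$ acts as the partial inverse of $e.$ By Lemma \ref{lemma_cycles}, the paths $q$ here are the prefixes of $c^\infty.$ Two words give the same pair in (\ref{eq_basis}) exactly when they have the form $pq^*$ and $(pt)(qt)^*.$ Hence, (\ref{eq_basis}) is a bijection between the two bases, and it respects the actions.
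\end{enumerate}

The next fact is known (see \cite[Section 3]{Loc_Van}), and its proof is short.

\begin{lemma}\label{lemma_simple}
The module $\W_\alpha$ is graded simple.
\end{lemma}
\begin{proof}
Let $x=\sum_i k_i(\beta_i,n)\in\W_\alpha$ with the $\beta_i$ distinct and $k_1\neq 0.$ Either all $\beta_i$ are infinite or all have length $n,$ so some prefix $t$ of $\beta_1$ is a prefix of no other $\beta_i.$ Write $(\beta_1,n)=pq^*\cdot(\alpha,0)$ as in (\ref{eq_basis}). Then $qp^*tt^*x=k_1(\alpha,0),$ so $x$ generates $\W_\alpha.$
\end{proof}

\section{Annihilators of graded simple modules}\label{section_annihilators}

The following lemma is the main step of the proof.

\begin{lemma}\label{lemma_key}
Let $M$ be a graded simple module, $m\in M$ a homogeneous element, and $\alpha$ an infinite path such that $q^*m\neq 0$ for every prefix $q$ of $\alpha.$ Then $\ann(M)$ is the largest graded ideal of $L$ which is disjoint from $R(\alpha^0).$
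\end{lemma}
\begin{proof}
If $w\in R(\alpha^0),$ there is a path $p$ from $w$ to $\ra(q)$ for some prefix $q$ of $\alpha.$ Then $p^*wpq^*m=q^*m\neq 0,$ so $w\notin\ann(M).$

It remains to show that a graded ideal $J$ with $JM\neq 0$ meets $R(\alpha^0).$ As $JM=JLm\subseteq Jm,$ the graded submodule $Jm$ is nonzero, so it equals $M.$ Thus, $m=am$ for some $a\in J.$ Since $J$ is graded and $m$ is homogeneous, we can take $a$ of degree zero, say $a=\sum_i k_ip_iq_i^*$ with $|p_i|=|q_i|.$ Let $q$ be a prefix of $\alpha$ which is at least as long as every $p_i.$ By (\ref{eq_cancel}), each $q^*p_iq_i^*$ is either zero or $(q_it)^*$ where $q=p_it.$ Collecting terms, we obtain
\[q^*a=\sum_j l_jt_j^*\]
where $l_j\in K$ and the $t_j$ are distinct paths of length $|q|$ ending at $\ra(q).$ Some $l_j$ is nonzero because $q^*am=q^*m\neq 0.$ For this $j,$ (\ref{eq_cancel}) gives $\ra(q)=l_j^{-1}q^*at_j\in J.$
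\end{proof}

\begin{proposition}\label{proposition_annihilators}
\begin{enumerate}[\upshape(1)]
\item If $\alpha$ and $\beta$ are infinite paths with $R(\alpha^0)=R(\beta^0),$ then $\ann(\W_\alpha)=\ann(\W_\beta).$
\item If $M$ is a graded simple module, then $\ann(M)=\ann(\W_\alpha)$ where $\alpha$ is an infinite path or a singular vertex.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lemma_simple}, Lemma \ref{lemma_key} applies to $\W_\alpha$ and its element $(\alpha,0).$ So, $\ann(\W_\alpha)$ is the largest graded ideal disjoint from $R(\alpha^0),$ and the same holds for $\beta.$

(2) Fix a homogeneous $m\neq 0$ in $M$ and consider the paths $q$ with $q^*m\neq 0.$ Some vertex is such a path. If each such path can be extended by an edge to another one, we obtain an infinite path $\alpha$ as in Lemma \ref{lemma_key}. Then both $\ann(M)$ and $\ann(\W_\alpha)$ are the largest graded ideal disjoint from $R(\alpha^0).$

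Otherwise, there is a path $q$ such that $x=q^*m\neq 0$ and $e^*x=0$ for every edge $e.$ Let $v=\ra(q).$ As $vx=x,$ (CK2) shows that $v$ is singular. The linear map $\W_v\to M$ given by $(p,|p|)\mapsto px$ commutes with the vertices and the edges. It commutes with each $e^*$ by (CK1) and because $e^*x=0.$ It is nonzero and it shifts all degrees by the degree of $x,$ so its kernel and image are graded. Both modules are graded simple, so the map is bijective and $\ann(M)=\ann(\W_v).$
\end{proof}

\section{Classification of graded irreducible representations}\label{section_classification}

\subsection{The four types}
We need two lemmas. The first selects a convenient infinite path with a given root, and the second is used to tell the types apart.

\begin{lemma}\label{lemma_paths}
If $\alpha$ is an infinite path and $U=R(\alpha^0),$ then $U=R(\beta^0)$ for an infinite path $\beta$ of one of the following kinds.
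\begin{enumerate}[\upshape(i)]
\item $\beta$ is strictly decreasing and $R(v)\subsetneq U$ for all $v\in U.$
\item $\beta$ is irrational and its vertices lie on cycles extreme in $U.$
\item $\beta=c^\infty$ for an exclusive cycle $c.$
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $R(u)\neq U$ for all $u\in\alpha^0.$ Then each $u\in\alpha^0$ has a vertex of $\alpha$ outside of $R(u),$ and this vertex necessarily comes after $u.$ So, $\alpha$ is strictly decreasing. Also, if $v\in U,$ then $R(v)\subseteq R(u)\subsetneq U$ for some $u\in\alpha^0.$ Hence, (i) holds for $\beta=\alpha.$

Suppose now that $R(u)=U$ for some $u\in\alpha^0.$ An edge of $\alpha$ with source $u$ ends in $R(u),$ so $u$ lies on a cycle $c$ and $U=R(c^0).$ If $c$ is exclusive, take $\beta=c^\infty.$ If not, $c$ meets another cycle $d,$ and both are extreme in $U$ by Lemma \ref{lemma_cycles}. Base them at a common vertex and take $\beta=cdc^2dc^3d\ldots.$ An edge of $d$ which is not in $c$ recurs in $\beta$ with unbounded gaps, so $\beta$ is irrational and (ii) holds.
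\end{proof}

If $H\subseteq E^0$ and a vertex $u$ emits only finitely many edges into $E^0-H,$ let $u^H=u-\sum ee^*$ where $e$ runs over these edges.

\begin{lemma}\label{lemma_breaking}
Let $\alpha$ be an infinite path or a singular vertex, let $H=E^0-R(\alpha^0),$ and let $u$ emit only finitely many edges into $R(\alpha^0).$ Then $u^H\W_\alpha\neq 0$ if and only if $\alpha=u.$
\end{lemma}
\begin{proof}
Let $(\beta,n)$ be a basis element of $\W_\alpha.$ If $\so(\beta)\neq u,$ then $u^H$ kills it. If $\beta$ starts with an edge $e$ emitted by $u,$ then $\ra(e)\in R(\alpha^0),$ so $u^H\cdot(\beta,n)=(u-ee^*)\cdot(\beta,n)=0.$ The remaining case $\beta=u$ occurs exactly when $\alpha=u,$ and $u^H$ fixes $(u,0).$
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{Vas}}]\label{theorem_main}
Let $M$ be a graded simple $L_K(E)$-module. Exactly one of the following types of graded Chen modules contains a module whose annihilator is $\ann(M).$
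\begin{enumerate}[\upshape(1)]
\item $\V_{[\alpha]}$ for a strictly decreasing infinite path $\alpha$ with $R(v)\subsetneq R(\alpha^0)$ for all $v\in R(\alpha^0).$

\item $\N_v$ for a sink $v,$ or for an infinite emitter $v$ with $\delta(v)=0.$

\item $\V_{[\alpha]}$ for an irrational path $\alpha$ whose vertices lie on cycles extreme in $R(\alpha^0),$ or $\N_v$ for an infinite emitter $v$ with $\delta(v)>1$ (finite or infinite).

\item $\N_c$ for an exclusive cycle $c,$ or $\N_v$ for an infinite emitter $v$ with $\delta(v)=1.$
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{proposition_annihilators}, $\ann(M)=\ann(\W_\beta)$ where $\beta$ is a singular vertex or an infinite path of one of the three kinds in Lemma \ref{lemma_paths}. All these modules are on the list.

To see that the type is unique, let $U=E^0-\ann(M)$ and $C=\{v\in U\mid R(v)=U\}.$ If a listed module $\W_\alpha$ has annihilator $\ann(M),$ then $U=R(\alpha^0)$ by (\ref{eq_support}). For type (1), $C$ is empty. For type (2), $C$ consists of one vertex which is on no cycle, since two distinct vertices of $C$ would lie on a closed path. For types (3) and (4), $C$ contains a vertex on a cycle. This is clear for $\N_v$ and $\N_c.$ For $\V_{[\alpha]},$ every vertex of $\alpha$ connects back to an extreme cycle through $\so(\alpha),$ so $\so(\alpha)$ is such a vertex.

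It remains to rule out that a module $\W_\alpha$ of type (3) and a module $N$ of type (4) both have annihilator $\ann(M).$ If $N=\N_v,$ then $U=R(v)$ and $\delta(v)=1.$ Lemma \ref{lemma_breaking}, applied to both modules with $u=v,$ gives $\alpha=v,$ which type (3) does not allow. If $N=\N_c,$ then $R(c^0)=U=R(\alpha^0),$ so some path leads from $c$ to a vertex of $\alpha.$ This path, followed by the rest of $\alpha,$ stays in $U,$ so it runs along $c$ by Lemma \ref{lemma_cycles}. Thus, $\alpha$ is either rational or a vertex of $c$ with $\delta(\alpha)=1.$ Type (3) allows neither.
\end{proof}

\subsection{Graded primitive ideals}
We now translate the result into admissible pairs. A set $H\subseteq E^0$ is {\em hereditary} if $R(E^0-H)=E^0-H,$ and {\em saturated} if every regular vertex of $E^0-H$ emits an edge into $E^0-H.$ Let $B_H$ be the set of infinite emitters in $E^0-H$ which emit a finite, nonzero number of edges into $E^0-H.$ An {\em admissible pair} $(H,S)$ consists of a hereditary and saturated set $H$ and a set $S\subseteq B_H,$ and $I(H,S)$ is the ideal generated by $H\cup\{u^H\mid u\in S\}.$

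We use the structure theorem for graded ideals (\cite[Theorem 5.7]{Tomforde}, \cite[Theorem 2.5.8]{LPA_book}): the map $(H,S)\mapsto I(H,S)$ is a bijection from the admissible pairs onto the graded ideals, and the pair of a graded ideal $P$ is given by $H=P\cap E^0$ and $S=\{u\in B_H\mid u^H\in P\}.$ For $H=E^0-R(\alpha^0),$ formula (\ref{eq_support}) and Lemma \ref{lemma_breaking} therefore give
\begin{equation}\label{eq_annihilator}
\ann(\W_\alpha)=
\begin{cases}
I(H,B_H-\{u\}) & \text{if }\alpha=u\in B_H,\\
I(H,B_H) & \text{otherwise.}
\end{cases}
\end{equation}

An ideal is {\em graded primitive} if it is the annihilator of a graded simple module. Left and right modules give the same notion, because the involution $pq^*\mapsto qp^*$ negates degrees and preserves each $I(H,S).$ A nonempty set $U\subseteq E^0$ is {\em downwards directed} if any two of its vertices connect to a common vertex of $U.$ Following \cite{Vas}, $U$ has the {\em Inner Countable Separation Property} (ICSP) if $U\subseteq R(D)$ for a countable set $D\subseteq U.$

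\begin{corollary}[{\cite[Theorem 3.9]{Vas}}]\label{corollary_primitive}
For an admissible pair $(H,S)$ and $U=E^0-H,$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $I(H,S)$ is graded primitive.
\item $U$ is downwards directed with ICSP, and either $S=B_H$ or $S=B_H-\{u\}$ for some $u\in B_H$ with $U=R(u).$
\item Exactly one of the conditions below is satisfied.
\begin{enumerate}[\upshape(a)]
\item $S=B_H,$ $U=R(\alpha^0)$ for a strictly decreasing infinite path $\alpha,$ and $R(v)\subsetneq U$ for all $v\in U.$
\item $S=B_H$ and $U=R(v)$ for a vertex $v$ with $\delta(v)=0.$
\item $U=R(c^0)$ for a cycle $c$ extreme in $U,$ and $S=B_H$ or $S=B_H-\{u\}$ for some $u\in B_H\cap c^0.$
\item $U=R(c^0)$ for an exclusive cycle $c,$ and $S=B_H$ or $S=B_H-\{u\}$ for some $u\in B_H\cap c^0.$
\end{enumerate}
\end{enumerate}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (3). We have $I(H,S)=\ann(\W_\alpha)$ for a module $\W_\alpha$ listed in Theorem \ref{theorem_main}, and we apply (\ref{eq_annihilator}) and Lemma \ref{lemma_cycles}. If $\alpha=u\in B_H,$ then $u$ lies on a cycle, so (c) or (d) holds. Otherwise $S=B_H,$ and types (1) to (4) give (a) to (d) respectively. The set $C$ from the proof of Theorem \ref{theorem_main} separates (a) and (b) from each other and from (c) and (d). In case (d), Lemma \ref{lemma_cycles} shows that $C=c^0,$ so $c$ is the only cycle with root $U,$ and that $c$ is not extreme in $U.$ Hence, (d) excludes (c).

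(3) $\Rightarrow$ (2). In each case, $U$ is the root of the vertex set of a finite or infinite path. This vertex set is countable and any two of its elements are comparable. In (c) and (d), $U=R(u)$ for every $u\in c^0.$

(2) $\Rightarrow$ (1). We use (\ref{eq_annihilator}) again. If $S=B_H-\{u\},$ then $I(H,S)=\ann(\W_u).$ So, let $S=B_H.$ If some $v\in U$ emits no edge into $U,$ then $v\notin B_H,$ $v$ is singular by saturation, and $U=R(v)$ by directedness. In this case, $I(H,S)=\ann(\W_v).$

Otherwise, we use a standard construction (compare \cite{ABR} and \cite{Steinberg_prime}). Choose $u_1,u_2,\ldots\in U,$ with repetitions allowed, such that $U=R(\{u_1,u_2,\ldots\}),$ and choose any $v_0\in U.$ From $v_{i-1},$ follow an edge $e$ into $U$ and then a path to a vertex $v_i\in U$ with $\ra(e)\geq v_i$ and $u_i\geq v_i.$ This produces an infinite path $\alpha$ with $R(\alpha^0)=U,$ so $I(H,S)=\ann(\W_\alpha).$
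\end{proof}

\section{Discussion on the formulation in \texorpdfstring{\cite{Vas}}{Vas}}\label{section_discussion}

\subsection{Counting edges}
For an infinite emitter $v,$ the module $\N_v$ is denoted in \cite{Vas} by $\N_{v\emptyset},$ $\N_{v\in B_H},$ or $\N_{v\infty}$ according to whether $\delta(v)$ is zero, finite and nonzero, or infinite. The number $\delta(v)$ is written there as $|\ra(\so^{-1}(v))\cap R(v)|.$ We count the ranges with multiplicity, as is done in \cite[Example 2.5]{Vas}, where a single vertex $v$ with infinitely many loops $e_1,e_2,\ldots$ gives the module $\N_{v\infty}.$

The existence claim of Theorem \ref{theorem_main} does not depend on this reading, since the union of the four types is the same either way. The uniqueness claim requires it. Without multiplicities, the module $\N_v$ of that example would be of type (4), while (\ref{eq_annihilator}) shows that it has the same annihilator as the module $\V_{[e_1e_2\ldots]}$ of type (3). These two modules also show that ``exactly one'' refers to the four types and not to individual modules, in agreement with the comments after \cite[Theorem 4.8]{Vas}.

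\subsection{Rational paths}
We define rational paths using closed paths, as in \cite{Chen}, while the definition in \cite{Vas} mentions only cycles. The former convention is the one under which $\V_{[\alpha]}$ is graded for every irrational $\alpha.$ The paths in parts (i) and (ii) of Lemma \ref{lemma_paths} are irrational in both senses.

\end{document}
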